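\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3cm,right=3cm]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Sing}{{\mathfrak S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
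\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Counting integral quadratic forms with a \\ totally isotropic subspace of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the integral quadratic forms in $n$ variables, of bounded height, that vanish on a rational subspace of dimension $k$. Drakengren and Fisher found the density of these forms, which is zero when $n\le 2k+1$. We obtain an asymptotic formula for every $k$ and $n$ in that range. The leading constants come from a refinement of their local formula: over any non-archimedean local field, we give the joint distribution of the Witt index and the valuation of the discriminant of a random form.
\end{abstract}

\section{Introduction}

For a ring $R$, let $V_n(R)$ be the set of quadratic forms
\[ Q=\sum_{1\le i\le j\le n}a_{ij}X_iX_j \qquad (a_{ij}\in R). \]
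There are $d=n(n+1)/2$ coefficients, and for a real form we put $\|Q\|=\max|a_{ij}|$. A form over a field is \emph{$k$-isotropic} if it vanishes on some subspace of dimension $k$. For $1\le k<n$ we study
\[ N(k,n;H)=\#\{Q\in V_n(\Z):\ \|Q\|\le H,\ Q\text{ is $k$-isotropic over }\Q\}. \]

Extending the case $k=1$ treated in \cite{BCFJK}, Drakengren and Fisher \cite{DF} proved that $N(k,n;H)/(2H)^d$ tends to $\rho_\infty(k,n)\prod_p\rho_p(k,n)$. Here $\rho_\infty$ and $\rho_p$ are the probabilities of $k$-isotropy over $\R$ and $\Q_p$, for coefficients uniformly distributed in $[-1,1]$ and $\Z_p$. Their main theorem is a formula for $\rho_p(k,n)$. The product is positive for $n\ge 2k+2$ but zero for $n\le 2k+1$, so in the second range the order of growth of $N(k,n;H)$ is left open. We refine their local formula and use it to settle the whole of this range.

The \emph{discriminant} $\Delta(Q)$ is $(-1)^{\lfloor n/2\rfloor}$ times the Hessian determinant of $Q$, divided by $2$ if $n$ is odd. It is an integer polynomial of degree $n$ in the $a_{ij}$. We call $Q$ \emph{non-singular} if $\Delta(Q)\ne0$, and \emph{split} if it is also $\lfloor n/2\rfloor$-isotropic. For a place $v$ of $\Q$ and $s>-1$ let
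\[ \xi_v(n;s)=\int|\Delta(Q)|_v^s\,dQ, \]
the integral being over the split forms in $V_n(\Q_v)$ with all $|a_{ij}|_v\le1$. We use Lebesgue measure on $\R$, and give $\Z_p$ measure $1$.

\begin{theorem}\label{thm:glob}
Let $k\ge1$ and $k<n\le 2k+1$. The following hold as $H\to\infty$.
\begin{enumerate}
\item If $n=2k+1$, there are constants $c_0,c_1,\ldots$ such that for every $J\ge1$
\[ N(k,n;H)=\frac{(2H)^d}{\sqrt{\log H}}\Bigg(\sum_{j=0}^{J-1}\frac{c_j}{(\log H)^j}+O\bigg(\frac1{(\log H)^J}\bigg)\Bigg), \]
and
\[ c_0=\frac{2}{\sqrt{\pi n}}\,\rho_\infty(k,n)\prod_p\frac{\rho_p(k,n)}{\sqrt{1-1/p}}. \]
\item If $k+2\le n\le 2k$, there is $\delta>0$ such that
\[ N(k,n;H)=c(k,n)\,H^{n(n-k)}\big(1+O(H^{-\delta})\big). \]
With $r=2(n-k)$ and $s=(n-r-1)/2$, the constant is
\[ c(k,n)=2\tau_\infty\prod_p\bigg(2\,\xi_p(r;s)\prod_{l=1}^r\frac{1-p^{-(n-r+l)}}{1-p^{-l}}\bigg). \]
Here $\tau_\infty=\iint\Delta(f)^s\,df\,dP$, over the split $f\in V_r(\R)$ and the real $r\times(n-r)$ matrices $P$ with $\|f\circ(I_r\,|\,P)\|\le1$.
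\item If $n=k+1$, then
\[ N(k,n;H)=\frac{H^n\log H}{4\zeta(n)}\int_{S^{n-1}}\vol\{\ell':\|\ell\ell'\|\le1\}\,d\ell+O(H^n), \]
where vectors $\ell,\ell'\in\R^n$ are read as linear forms and $d\ell$ is surface measure.
\end{enumerate}
In each case the leading constant is finite and positive.
\end{theorem}

We turn to the local result. Let $K$ be any non-archimedean local field, with ring of integers $\OO$, uniformiser $\varpi$, valuation $\ord$ and residue field $\F_q$. A non-singular form $Q$ over $K$ is an orthogonal sum of hyperbolic planes and an anisotropic form $Q_{\rm an}$, unique up to equivalence \cite[\S8]{EKM}. The sets $\Lambda_e=\{y:Q_{\rm an}(y)\in\varpi^e\OO\}$ are lattices. We say that $Q$ has \emph{type} $(i,j)$ if $\Lambda_0/\Lambda_1$ and $\Lambda_1/\Lambda_2$ have dimensions $i$ and $j$ over $\F_q$. Then $i,j\le2$ and $i+j\equiv n\pmod 2$, and $Q$ is $k$-isotropic exactly when $i+j\le n-2k$. For $Q\in V_n(\OO)$ chosen by Haar measure, put
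\[ Z_{ij}(n)=\sum_{e\ge0}\mathbb P\big(Q\text{ has type }(i,j)\text{ and }\ord\Delta(Q)=e\big)\,t^e. \]
Let $\kappa(t)$ be the mean of $t^{\ord(\rm disc)}$ over the monic Eisenstein quadratics. Thus $\kappa(1)=1$, and $\kappa(t)=t$ if $q$ is odd.

\begin{theorem}\label{thm:loc}
Put $x=1/q$, $a=1-i$, $b=1-j$ and
\[ A_k=\prod_{l=1}^k\frac{1-x^{2l-1}}{1-x^{2l+1}t^2},\qquad B_k=\prod_{l=1}^k\frac{1-x^{2l-1}}{1-x^{2l}t^2}. \]
Over every non-archimedean local field we have
\[ Z_{ij}(n)=\left\{\begin{array}{ll}
\frac14(1+abx^k)\Big(\frac{1-abx^{k+2}t^2}{1-x^2t^2}A_k+bB_k\Big)&\text{if }n=2k,\ i,j\in\{0,2\};\\[2ex]
\frac{x(1-x^{2k})}{1-x^2t^2}A_k\,\kappa(t)&\text{if }n=2k,\ i=j=1;\\[2ex]
\frac12\Big(\frac{1-x^{2k+1}}{1-x^2t^2}A_k+bB_{k+1}\Big)&\text{if }n=2k+1,\ i=1,\ j\in\{0,2\};\\[2ex]
\frac{xt}2\Big(\frac{1-x^{2k+1}}{1-x^2t^2}A_k+ax^kB_{k+1}\Big)&\text{if }n=2k+1,\ j=1,\ i\in\{0,2\}.
\end{array}\right. \]
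\end{theorem}

The main theorem of \cite{DF} is the case $K=\Q_p$, $t=1$: the probabilities $\rho_p(k,n)$ for $n=2k$, $2k+1$, $2k+2$ are then $Z_{00}$, $Z_{10}+Z_{01}$ and $1-Z_{22}$. Taking $t=p^{-s}$ instead, we get $\xi_p(n;s)=Z_{00}(n)$ for even $n$ and $\xi_p(n;s)=Z_{10}(n)+Z_{01}(n)$ for odd $n$. So all the Euler products in Theorem~\ref{thm:glob} are explicit. Here is one example.

\begin{corollary}
For $k\ge2$ we have
\[ N(k,2k;H)\sim 2\,\xi_\infty(2k;-\tfrac12)\prod_p\Bigg(\frac{1+p^{-k}}2\bigg(1+\frac{1-p^{-k-1}}{1-p^{-1}}\prod_{l=1}^k\frac{1-p^{1-2l}}{1-p^{-2l}}\bigg)\Bigg)H^{2k^2}. \]
\end{corollary}

The case $(k,n)=(1,3)$ of Theorem~\ref{thm:glob} is Serre's problem on conics. Serre \cite{Se} gave an upper bound of the right order, and Hooley \cite{H} a lower bound. Gamburd, Ghosh, Sarnak and Whang \cite{GGSW} recently found an asymptotic formula, counting primitive symmetric matrices. Part (i) extends this to all $k$, with a constant of the shape predicted in \cite{LRS}. Its factor $\sqrt n$ arises because $\log|\Delta|\sim n\log H$ for most forms. The closest result to part (ii) that we know is the count of all singular symmetric matrices by Eskin and Katznelson \cite{EK}. Part (iii) is elementary; for $n=2$ see \cite{Du}.

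Over $\Q_p$, and in odd residue characteristic, integrals equivalent to those in Theorem~\ref{thm:loc} appear in work of Ibukiyama and Saito \cite{IS,Sa}. For $t=1$ and odd $p$ see also Kovaleva \cite{K}. What we add is a single formula for all $K$, including all dyadic fields and those of characteristic $2$, with a short proof. We use the states $(i,j)$ of the recursion in \cite{DF}, but examine one variable at a time. The result is a three-term recurrence, from which the symmetry $p\mapsto1/p$ observed in \cite{DF} can be read off without solving it (Corollary~\ref{cor:sym}).

To count split forms we follow the plan of \cite{GGSW}: fix the discriminant, and combine equidistribution of orbits, as in Eskin and Oh \cite{EO}, with Siegel's formula. We use the effective equidistribution theorem of \cite{EMV}. Singular forms are sorted by their radicals, as in \cite{EK}. This leads to a sum over split forms in fewer variables, and our count of those forms is what makes the sum converge.

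Section~\ref{sec:back} contains the background. In Sections~\ref{sec:split} and~\ref{sec:sing} we deduce Theorem~\ref{thm:glob} from Theorem~\ref{thm:loc}. The recurrence is derived in Section~\ref{sec:rec} and solved in Appendix~\ref{app}. Implied constants may depend on $n$, $J$ and an arbitrary $\eps>0$.

\section{Background on quadratic forms}\label{sec:back}

We write $\phi(y,z)=Q(y+z)-Q(y)-Q(z)$. The \emph{radical} of $Q$ consists of the $z$ with $Q(z)=0$ and $\phi(z,\cdot)=0$, and its codimension is the \emph{rank}.

\begin{lemma}\label{lem:orbit}
Let $\F$ be a field of characteristic zero.
\begin{enumerate}
\item The split forms in $V_n(\F)$ with a given discriminant $D$ lie in a single $\SL_n(\F)$-orbit. If $n$ is even and such forms exist, then $D$ is a square.
\item A $k$-isotropic form in $V_n(\F)$ has rank at most $2(n-k)$. A form of rank $2(n-k)$ is $k$-isotropic if and only if it is split modulo its radical.
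\end{enumerate}
\end{lemma}
\begin{proof}
(i) Such a form is a sum of hyperbolic planes and, for odd $n$, the form $DX^2$. Two of them are therefore related by a matrix, whose determinant must be $\pm1$. A reflection corrects the sign.

(ii) A form of rank $r$ is $k$-isotropic if and only if its non-singular quotient, of dimension $r$, has Witt index at least $r-(n-k)$.
\end{proof}

For the rest of this section and the next, $n\ge3$. Let $\mathcal D$ be the set of positive integers if $n$ is odd, and of positive squares if $n$ is even. For $D\in\mathcal D$, let $\mathcal Q_D$ be the set of forms in $V_n(\Z)$ that are split over $\Q$ and have discriminant $D$. Put $G=\SL_n(\R)$ and $\Gamma=\SL_n(\Z)$, and let $\mu$ be the invariant probability measure on $\Gamma\backslash G$.

\begin{lemma}\label{lem:class}
The number $h(D)$ of $\Gamma$-orbits in $\mathcal Q_D$ is $O(D^\eps)$.
\end{lemma}
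\begin{proof}
We use \cite[Chapters 8 and 11]{C}. Over $\Z_p$ each form is an orthogonal sum of at most $n$ blocks $p^ef$, with $0\le e\le\ord_pD$ and $f$ taken from a list of at most six unary or binary forms. For $p\nmid 2D$ only one class occurs. So there are $O(D^\eps)$ genera. Each contains at most $\prod_{p\mid2D}[\Q_p^*:\Q_p^{*2}]\ll D^\eps$ spinor genera. The forms are indefinite, so by Eichler's theorem each spinor genus is one $\Gamma$-orbit.
\end{proof}

\begin{definition}
We measure the $\Q_v$-points of the hypersurface $\Delta=D\ne0$ with the $\SL_n$-invariant differential form $dQ/d\Delta$. Let $\sigma_p(D)$ be the measure of the set of split forms in $V_n(\Z_p)$ of discriminant $D$, and put
\[ \Sing(D)=2\prod_p\sigma_p(D). \]
Let $Y$ be the set of real split forms of discriminant $1$, and $\nu$ its measure.
\end{definition}

In the coordinates $Q=D^{1/n}y$, with $D>0$ and $y\in Y$, homogeneity gives
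\begin{equation}\label{eq:polar}
dQ=D^{(n-1)/2}\,dD\,d\nu(y).
\end{equation}

\begin{theorem}[Siegel]\label{thm:siegel}
For $D\in\mathcal D$ and measurable $\Phi\ge0$ on $V_n(\R)$,
\[ \int_{\Gamma\backslash G}\sum_{Q\in\mathcal Q_D}\Phi(Q\circ g)\,d\mu(g)=\Sing(D)D^{(n-1)/2}\int_Y\Phi(D^{1/n}y)\,d\nu(y). \]
\end{theorem}
\begin{proof}
The Tamagawa numbers of $\SL_n$ and $\SO_n$ are $1$ and $2$; see \cite{W}. Fix $Q_0\in\mathcal Q_D$. Let $\Psi$ be the product of $\Phi$ with the indicator function of $V_n(\widehat\Z)$. Sum $\Psi(Q\circ g)$ over the $\SL_n(\Q)$-orbit of $Q_0$, and integrate over $\SL_n(\Q)\backslash\SL_n(\A)$. By strong approximation and Lemma~\ref{lem:orbit}(i) we get the left hand side. Unfolding gives twice the integral of $\Psi(Q_0\circ g)$ over $\SO(Q_0)(\A)\backslash\SL_n(\A)$. This is the right hand side, by Lemma~\ref{lem:orbit}(i) for each $\Q_v$.
\end{proof}

Fix a diagonal form $y_0\in Y$, with stabiliser $L\subset G$. The group $L$ has two components. We normalise its Haar measure so that the measure $\mu$ induces $\nu$ on $L\backslash G=Y$.

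\begin{theorem}[Einsiedler, Margulis, Venkatesh]\label{thm:emv}
There are $\delta_0\in(0,1)$ and a Sobolev norm $\mathcal S$ such that, for every closed $L$-orbit $\Omega\subset\Gamma\backslash G$ of finite volume and every $\psi\in C_c^\infty(\Gamma\backslash G)$,
\[ \int_\Omega\psi=\vol(\Omega)\int\psi\,d\mu+O\big(\vol(\Omega)^{1-\delta_0}\mathcal S(\psi)\big). \]
\end{theorem}
\begin{proof}
Apply \cite[Theorem 1.3]{EMV} to each of the one or two $L^\circ$-orbits in $\Omega$. As noted in \cite[\S1.2]{EMV}, no connected group lies strictly between $L^\circ$ and $G$. For orbits of bounded volume the estimate follows from $\sup|\psi|\ll\mathcal S(\psi)$.
\end{proof}

We use two more standard properties of $\mathcal S$, with $C$ a constant depending on $n$. Right translation by $h\in G$ multiplies it by $O(\|h\|^C)$. An $\eta$-neighbourhood of the identity coset supports some $\psi\ge0$ with $\int\psi\,d\mu=1$ and $\mathcal S(\psi)\ll\eta^{-C}$.

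\section{Global counts: Split forms}\label{sec:split}

We first extract from Theorem~\ref{thm:loc} the behaviour of
\[ W(X)=\sum_{D\in\mathcal D,\ D\le X}\Sing(D)D^{(n-1)/2}. \]

\begin{lemma}\label{lem:W}
We have $\Sing(D)\ll D^\eps$. If $n=2k+1$, then for $X\ge2$
\[ W(X)=\frac2{n+1}\cdot\frac{X^{(n+1)/2}}{\sqrt{\log X}}\bigg(\sum_{j<J}\frac{b_j}{(\log X)^j}+O\Big(\frac1{(\log X)^J}\Big)\bigg),\qquad b_0=\frac2{\sqrt\pi}\prod_p\frac{\rho_p(k,n)}{\sqrt{1-1/p}}, \]
for suitable constants $b_j$. If $n$ is even, then for $X>0$
\[ W(X)=\frac4n\prod_p\big(2\xi_p(n;-\tfrac12)\big)X^{n/2}+O(X^{n/2-1/6}), \]
and for $s>-1/2$
\begin{equation}\label{eq:dir}
\sum_{D\in\mathcal D}\Sing(D)D^{-1-s}=4\prod_p\frac{2\xi_p(n;s)}{1-1/p}.
\end{equation}
These products converge to positive limits.
\end{lemma}
\begin{proof}
Scaling one variable, or the whole form, by $c\in\Z_p^*$ shows that $\sigma_p(D)=\sigma_p(c^2D)=\sigma_p(c^nD)$. So $\sigma_p(D)$ depends only on $\ord_pD$, provided $D$ is a square when $n$ is even. Put $x=1/p$, $u=p^{-1-s}$ and $C_p=\prod_{l=2}^{\lceil n/2\rceil}(1-x^{2l-1})$. We compute $\xi_p$ by integrating over the fibres of $\Delta$, and compare with Theorem~\ref{thm:loc}. For $n=2k+1$ this gives
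\[ \sum_{e\ge0}\sigma_p(p^e)u^e=\frac{\xi_p(n;s)}{1-x}=\frac{C_p}2\bigg(\frac{(1-u)^{-1}}{\prod_{l=1}^k(1-x^{2l-1}u^2)}+\frac{(1-x^ku)^{-1}}{\prod_{l=1}^k(1-x^{2l-2}u^2)}\bigg). \]
For $n=2k$, since $\Z_p^{*2}$ has measure $(1-x)|2|_p/2$, it gives
\[ |2|_p\sum_{e\ge0}\sigma_p(p^{2e})u^{2e}=\frac{2\xi_p(n;s)}{1-x}=\frac{C_p(1+x^k)}{2(1-u^2)}\bigg(\frac{1-x^ku^2}{\prod_{l=1}^k(1-x^{2l-1}u^2)}+\frac1{\prod_{l=1}^{k-1}(1-x^{2l}u^2)}\bigg). \]
In both series the constant term is $1+O(p^{-2})$, because $n\ge3$. So $0<\Sing(1)<\infty$.

Put $\alpha(m)=\Sing(m)/\Sing(1)$ and $z=1/2$ if $n$ is odd, and $\alpha(m)=\Sing(m^2)/\Sing(1)$ and $z=1$ if $n$ is even. Then $\alpha\ge0$ is multiplicative, with $\alpha(p^e)\ll1$ and $\alpha(p)=z+O(1/p)$. This proves the bound on $\Sing(D)$ and \eqref{eq:dir}. It also shows that $\sum\alpha(m)m^{-w}=\zeta(w)^zE(w)$, where the Dirichlet series $E$ converges absolutely for $\operatorname{Re}w>1/2$ and $E(1)>0$.

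If $z=1$, then $\sum_{m\le X}\alpha(m)=E(1)X+O(X^{2/3})$ by convolution. If $z=1/2$, the Selberg--Delange theorem \cite[Chapter II.5]{T} gives this sum an asymptotic expansion in the functions $X(\log X)^{-j-1/2}$, with first coefficient $E(1)/\sqrt\pi$. The point $w=1$ corresponds to $s=-1/2$ in the first case and to $s=0$ in the second. Partial summation finishes the proof.
\end{proof}

Note that $\|y\|\gg1$ on $Y$. Let $V(T)=\nu\{y\in Y:\|y\|\le T\}$.

\begin{lemma}\label{lem:real}
For $s>-1$ the integral $\int_Y\|y\|^{-d-ns}\,d\nu$ is finite. It equals $(s+\frac{n+1}2)\xi_\infty(n;s)$ if $n$ is even, and half of this if $n$ is odd. In particular $V(T)\ll T^{d-n+\eps}$.
\end{lemma}
\begin{proof}
Use \eqref{eq:polar} and integrate over $0<D\le\|y\|^{-n}$. For odd $n$ the map $Q\mapsto-Q$ exchanges the two signs of $\Delta$. For finiteness, recall that Lebesgue measure on symmetric matrices gives the eigenvalues a density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|$. This is locally bounded, and $\prod|\lambda_i|^s$ is locally integrable.
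\end{proof}

Let $R_D(g,H)=\#\{Q\in\mathcal Q_D:\|Q\circ g\|\le H\}$. This is a function of $g\in\Gamma\backslash G$.

\begin{lemma}\label{lem:smooth}
Let $\psi\in C_c^\infty(\Gamma\backslash G)$ have integral $1$, and put $T=HD^{-1/n}$. Then
\[ \int\psi(g)R_D(g,H)\,d\mu=\Sing(D)D^{(n-1)/2}V(T)+O\big(H^{d-n+\eps}\mathcal S(\psi)\min(1,T^CD^{-\delta_0})\big). \]
The integral and the main term both vanish unless $D\ll H^n$.
\end{lemma}
\begin{proof}
The last statement is clear, so we may assume $T\gg1$. By Lemma~\ref{lem:real} we have $D^{(n-1)/2}V(T)\ll H^{d-n+\eps}$. Theorem~\ref{thm:siegel} and the bound $1\le\sup|\psi|\ll\mathcal S(\psi)$ then give the estimate with $1$ in place of the minimum.

Let $Q_1,\ldots,Q_{h(D)}$ represent the $\Gamma$-orbits in $\mathcal Q_D$. Choose $g_i\in G$ with $Q_i\circ g_i=D^{1/n}y_0$. The orbit $\Omega_i=\Gamma g_iL$ is closed and has finite volume. By the spectral theorem each $y\in Y$ is $y_0\circ h_y$, with $h_y\in G$ and $\|h_y\|\ll\|y\|^{1/2}$. Unfolding gives
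\[ \int\psi(g)R_D(g,H)\,d\mu=\int_{\|y\|\le T}\sum_i\int_{\Omega_i}\psi(\omega h_y)\,d\omega\,d\nu(y). \]
The same identity for the constant function shows, with Theorem~\ref{thm:siegel}, that $\sum\vol(\Omega_i)=\Sing(D)D^{(n-1)/2}$. So Theorem~\ref{thm:emv} yields the stated main term, with an error $O(V(T)T^C\mathcal S(\psi)\sum\vol(\Omega_i)^{1-\delta_0})$. Finally, by H\"older's inequality and Lemmas~\ref{lem:class} and~\ref{lem:W},
\[ \sum_i\vol(\Omega_i)^{1-\delta_0}\le h(D)^{\delta_0}\big(\Sing(D)D^{(n-1)/2}\big)^{1-\delta_0}\ll D^{(n-1)/2-\delta_0+\eps}. \qedhere \]
\end{proof}

\begin{proposition}\label{prop:split}
The number of split $Q\in V_n(\Z)$ with $\|Q\|\le H$ satisfies the formula of Theorem~\ref{thm:glob}(i) if $n=2k+1\ge3$, and that of Theorem~\ref{thm:glob}(ii) if $n=2k\ge4$.
\end{proposition}
\begin{proof}
Let $S(H)=\sum_{D\in\mathcal D}R_D(1,H)$. The number we want is $S(H)$ for even $n$, and $2S(H)$ for odd $n$. The main terms in Lemma~\ref{lem:smooth} add up to
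\[ \mathcal M(H)=\int_YW\big((H/\|y\|)^n\big)\,d\nu(y). \]
For even $n$, Lemma~\ref{lem:W} and Lemma~\ref{lem:real} with $s=-1/2$ and $s=-2/3$ give
\[ \mathcal M(H)=2\xi_\infty(n;-\tfrac12)\prod_p\big(2\xi_p(n;-\tfrac12)\big)H^{n^2/2}+O(H^{n^2/2-n/6}). \]
For odd $n$, the range $\|y\|>\sqrt H$ contributes $O(H^{d-1/2})$, since $\int\|y\|^{1-d}\,d\nu<\infty$. In the other range we use Lemma~\ref{lem:W}, and expand each $(\log H-\log\|y\|)^{-j-1/2}$ in powers of $\log\|y\|/\log H$ by Taylor's theorem. The integrals $\int\|y\|^{-d}\,\big|\log\|y\|\big|^j\,d\nu$ converge, with tails $O(H^{-1/4})$ beyond $\sqrt H$. So $2\mathcal M(H)$ has an expansion of the required kind. Its first term is $b_0\,\xi_\infty(n;0)H^d/\sqrt{n\log H}$, where $\xi_\infty(n;0)=2^d\rho_\infty(k,n)$.

It remains to compare $S$ with $\mathcal M$. Let $e=d$ for odd $n$, and $e=d-n/2=n^2/2$ for even $n$. There are $O(H^{e-d+n})$ values $D\in\mathcal D$ with $D\ll H^n$. Fix a small $\beta>0$. Only $O(H^{e-d+n-\beta/2})$ of these values have $D\le H^{n-\beta}$. For the others,
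\[ T^CD^{-\delta_0}\le H^{C\beta/n-\delta_0(n-\beta)}\le H^{-\beta/2}. \]
So the errors in Lemma~\ref{lem:smooth} add up to $O(\mathcal S(\psi)H^{e-\beta/3})$.

Take $\eta=H^{-\beta/(6C)}$. Choose $\psi\ge0$ of integral $1$, with $\mathcal S(\psi)\ll\eta^{-C}$, supported on cosets $\Gamma g$ such that $(1+\eta)^{-1}\|Q\|\le\|Q\circ g\|\le(1+\eta)\|Q\|$ for all $Q$. For such $g$, the number $S(H)$ lies between the two sums $\sum_DR_D(g,(1+\eta)^{\pm1}H)$. Hence
\[ \mathcal M\big((1+\eta)^{-1}H\big)-O(H^{e-\beta/6})\le S(H)\le\mathcal M\big((1+\eta)H\big)+O(H^{e-\beta/6}), \]
and the proposition follows.
\end{proof}

\section{Global counts: Singular forms}\label{sec:sing}

Let $1\le r<n$. The group $\GL_r(\Z)$ acts freely on the real $r\times n$ matrices $M$ of rank $r$. From each orbit we choose the lexicographically first $M$ for which $MM^T$ is Minkowski reduced. By the finiteness theorems of reduction theory \cite[Chapter 12]{C}, the resulting set $\mathcal F$ is semialgebraic. It is stable under positive scaling, and the rows $m_i$ of any $M\in\mathcal F$ satisfy
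\begin{equation}\label{eq:red}
|m_1|\le\cdots\le|m_r|,\qquad|\langle m_i,m_j\rangle|\le\tfrac12|m_i|^2\quad(i<j),\qquad\prod|m_i|^2\ll\det(MM^T).
\end{equation}

An integer matrix $M$ is \emph{primitive} if $M\Z^n=\Z^r$. Each $Q\in V_n(\Z)$ of rank $r$ is uniquely $f\circ M$, with $M\in\mathcal F$ primitive and $f\in V_r(\Z)$ non-singular. The condition $\|Q\|\le H$ says that $M\in\sqrt H\,\mathcal R_f$, where
\[ \mathcal R_f=\{M\in\mathcal F:\|f\circ M\|\le1\}. \]

\begin{definition}
For integer powers of two $y_1\ge\cdots\ge y_r$, let $\mathcal F(y)$ be the set of $M\in\mathcal F$ with $\frac12<y_i|m_i|\le1$ for all $i$. Let $\mathcal B(y)$ be the set of non-singular $f\in V_r(\Z)$ for which $\mathcal R_f$ meets $\mathcal F(y)$. Put
\[ \Pi=y_1\cdots y_r,\qquad\lambda=y_1/y_r,\qquad\Theta=\prod_{i<j}y_j/y_i. \]
\end{definition}

\begin{lemma}\label{lem:dyadic}
\begin{enumerate}
\item The volume of $\mathcal F(y)$ is $O(\Pi^{-n}\Theta)$. The number of integer matrices in $\sqrt H\,\mathcal F(y)$ is $O(H^{nr/2}\Pi^{-n}\Theta)$, and is zero if $y_1>\sqrt H$.
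\item The coefficients of any $f\in\mathcal B(y)$ satisfy $f_{ij}\ll y_iy_j$. If $\mathcal B(y)$ is non-empty, then $y_iy_{r+1-i}\gg1$ for all $i$, and so $\Pi\gg1$.
\item We have $\Theta\,\#\mathcal B(y)\ll\Pi^{r+1}$. If $r\ge3$, then $\Theta\,\#\mathcal B(y)\ll\Pi^{r+1}\lambda^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given the earlier rows, $m_j$ lies in the convex body defined by $|m|\le1/y_j$ and $|\langle m,m_i\rangle|\le\frac12|m_i|^2$ for $i<j$. By \eqref{eq:red} the unit vectors $m_i/|m_i|$ have Gram determinant $\gg1$. So this body has volume $O(y_j^{-n}\prod_{i<j}y_j/y_i)$, and we multiply over $j$. The rows of an integer matrix in $\sqrt H\,\mathcal F(y)$ have length at least $1$. Hence $y_1\le\sqrt H$, and each scaled body contains a ball of radius $\frac12$. Its number of integer points is therefore bounded by a constant times its volume.

(ii) By \eqref{eq:red}, the $j$th column of the right inverse $M^T(MM^T)^{-1}$ has length $O(y_j)$. This bounds $f_{ij}$. If $y_iy_{r+1-i}$ were small, the matrix of $f$ would have a zero block of size $(r+1-i)\times i$, and would be singular.

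(iii) Suppose $\mathcal B(y)$ is non-empty. By (ii),
\[ \#\mathcal B(y)\ll\prod_{i\le j}\max(1,y_iy_j)\ll\Pi^{r+1}\prod_{i\le j,\ i+j>r+1}\max\Big(1,\frac1{y_iy_j}\Big). \]
Each factor of the last product is $O(y_{r+1-i}/y_j)$, and is also $O(y_{r+1-j}/y_i)$. The pairs $(r+1-i,j)$ are distinct pairs $a<b$ with $a+b\ge r+1$. The pairs $(r+1-j,i)$ are distinct pairs $a<b$ with $a+b\le r+1$. Either way the product is absorbed by $\Theta$. For $r\ge3$ the first way leaves the factor $y_{r-1}/y_1$ of $\Theta$ unused, and the second leaves $y_r/y_2$. The geometric mean of these is at most $\lambda^{-1/2}$.
\end{proof}

\begin{corollary}\label{cor:rank}
For $r<n$ there are $O(H^{nr/2}(\log H)^r)$ forms $Q\in V_n(\Z)$ of rank $r$ with $\|Q\|\le H$.
\end{corollary}
\begin{proof}
Only those $y$ with $H^{-1/2}\ll y_r\le y_1\le H^{1/2}$ and $\Pi\gg1$ contribute. Each contributes $O(H^{nr/2}\Pi^{r+1-n})=O(H^{nr/2})$.
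\end{proof}

Together with Proposition~\ref{prop:split}, this proves Theorem~\ref{thm:glob}(i) and the case $n=2k$ of Theorem~\ref{thm:glob}(ii). For $n<2k$ we must count primitive matrices. We use Davenport's lemma \cite{Da}: a semialgebraic set of bounded complexity in $\R^e$, inside a ball of radius $T\ge1$, contains $\vol+O(T^{e-1})$ integer points.

\begin{lemma}\label{lem:prim}
Let $\mathcal R$ be a semialgebraic set of bounded complexity, consisting of $r\times n$ matrices of rank $r$ and norm at most $T$, where $T\ge1$. The number of primitive matrices in $\mathcal R$ is
\[ \frac{\vol(\mathcal R)}{\zeta(n-r+1)\cdots\zeta(n)}+O(T^{nr-1/4}). \]
\end{lemma}
\begin{proof}
We apply M\"obius inversion over the square-free divisors $e$ of $\iota(M)=[\Z^r:M\Z^n]$. The condition $e\mid\iota(M)$ is a congruence condition modulo $e$, of density
\[ \prod_{p\mid e}\Big(1-\prod_{l=0}^{r-1}(1-p^{l-n})\Big)\ll e^{-2+\eps}. \]
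For $e\le T^{1/3}$, Davenport's lemma in each residue class counts its solutions with error $O(eT^{nr-1})$.

There are $O(\iota^{r-1+\eps})$ sublattices of $\Z^r$ of index $\iota$. One that is generated by vectors of length $O(T)$ contains $O(T^r/\iota)$ such vectors. So $O(T^{nr}\iota^{-2+\eps})$ of our matrices have $\iota(M)=\iota$. The terms with $e>T^{1/3}$ therefore contribute $O(T^{nr-1/3+\eps})$, as does completing the sum of the densities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glob}(ii) for $n<2k$]
Here $r=2(n-k)$ satisfies $4\le r<n$. By Lemma~\ref{lem:orbit}(ii) and Corollary~\ref{cor:rank}, it suffices to count the pairs $(f,M)$ with $f\in V_r(\Z)$ split and $M\in\sqrt H\,\mathcal R_f$ primitive.

By Proposition~\ref{prop:split} and Lemma~\ref{lem:dyadic}(ii), the number $b(y)$ of split forms in $\mathcal B(y)$ is $O(y_1^{r^2})=O(\Pi^r\lambda^{r^2})$. Put $\tau=1/(2r^2+3)$. When $b(y)\ne0$ we have $\Pi\gg1$, and Lemma~\ref{lem:dyadic}(iii) gives
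\[ \Pi^{-n}\Theta\,b(y)\ll\min(\lambda^{-1/2},\Pi^{-1}\lambda^{r^2})\le(\lambda^{-1/2})^{1-\tau}(\Pi^{-1}\lambda^{r^2})^\tau=(\Pi\lambda)^{-\tau}\ll y_1^{-\tau}. \]
Since $y_r\gg1/y_1$, each $y_1$ occurs in $O(y_1^\eps)$ such tuples $y$. Let $R\ge1$ be a power of two. By Lemma~\ref{lem:dyadic}(i), the tuples with $y_1>R$ contribute $O(H^{nr/2}R^{-\tau/2})$ to our count, and $O(R^{-\tau/2})$ to
\[ I=\sum_{f\text{ split}}\vol(\mathcal R_f). \]
In the remaining part $|m_1|>1/(2R)$ of $\mathcal R_f$ we have $|m_r|\ll R$ and $\|f\|\ll R^2$. In particular $I$ is finite. We apply Lemma~\ref{lem:prim} to this part, scaled by $\sqrt H$, for each of the $O(R^{r(r+1)})$ forms $f$. The total number of pairs is then
\[ \frac{I\,H^{nr/2}}{\zeta(n-r+1)\cdots\zeta(n)}+O\Big(H^{nr/2}\big(R^{-\tau/2}+R^{r(r+1)+nr}H^{-1/8}\big)\Big). \]
Taking $R$ close to a small power of $H$ gives a power saving.

It remains to compute $I$, which is the integral over $\mathcal F$ of $\#\{f\text{ split}:\|f\circ M\|\le1\}$. Off a null set and modulo $\GL_r(\Z)$, write $M=z^{1/r}g\,(I_r\,|\,P)$ with $z>0$ and $g\in\SL_r(\Z)\backslash\SL_r(\R)$. Minkowski's formula for the volume of this quotient gives
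\[ dM=\zeta(2)\cdots\zeta(r)\,z^{n-1}\,dz\,d\mu(g)\,dP. \]
Let $\Phi_P$ be the indicator function of $\{f:\|f\circ(I_r\,|\,P)\|\le1\}$. By Theorem~\ref{thm:siegel} in $r$ variables,
\[ I=\zeta(2)\cdots\zeta(r)\sum_{D\in\mathcal D}\Sing(D)D^{(r-1)/2}\iiint\Phi_P\big((z^2D)^{1/r}y\big)z^{n-1}\,dz\,d\nu(y)\,dP. \]
Substituting $w=z^2D$ and using \eqref{eq:polar}, we find that the triple integral is $\frac12D^{-n/2}\tau_\infty$. As $(r-1-n)/2=-1-s$, equation \eqref{eq:dir} gives
\[ I=2\tau_\infty\,\zeta(2)\cdots\zeta(r)\prod_p\frac{2\xi_p(r;s)}{1-1/p}. \]
So $\tau_\infty$ is finite, and it is clearly positive. Expanding the zeta values as Euler products gives $c(k,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glob}(iii)]
A form vanishes on a rational hyperplane exactly when it is a product $\ell\ell'$ of integral linear forms with $\ell$ primitive. A form of rank $2$ arises in this way four times. By compactness $\|\ell\ell'\|\asymp|\ell||\ell'|$, so we need only consider $|\ell|\le C_1H$ for a constant $C_1$. The pairs with $\ell'\in\Z\ell$ number $O(H^n)$.

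Put $\omega(\ell)=\vol\{\ell':\|\ell\ell'\|\le1\}$. For each $\ell$ there are $H^n\omega(\ell)+O((H/|\ell|)^{n-1})$ choices of $\ell'$, and these errors add up to $O(H^n)$. The function $\omega$ is homogeneous of degree $-n$ and Lipschitz on $S^{n-1}$. Its sum over the non-zero integer vectors with $|\ell|\le T$ is therefore $\log T\int_{S^{n-1}}\omega+O(1)$ for $T\ge1$. Restricting to primitive $\ell$ by M\"obius inversion divides the main term by $\zeta(n)$.
\end{proof}

\begin{remark}
Our exponent $\delta$ in Theorem~\ref{thm:glob}(ii) is small, and for $n=2k$ it depends on the exponent $\delta_0$ of Theorem~\ref{thm:emv}. We have not determined the true size of the error terms, nor evaluated the real integrals in closed form.
\end{remark}

\section{Local densities: Recursion one variable at a time}\label{sec:rec}

We return to an arbitrary non-archimedean local field $K$, with $x=1/q$. Nothing below depends on the global results. Since $\Delta$ is a non-zero polynomial, singular forms have measure zero and will be ignored. Let
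\[ T=(T_{ii'})_{0\le i,i'\le2}=\begin{pmatrix}0&1&0\\ \frac12&0&\frac12\\0&1&0\end{pmatrix}, \]
and put $T_{ii'}=0$ for other indices.

\begin{lemma}\label{lem:ff}
Let $f$ be an anisotropic form on $\F_q^i$. Let $\tilde f$ be a uniformly random extension of $f$ to $\F_q^i\oplus\F_qz$. Exactly one of the following holds.
\begin{itemize}
\item[$(+)$] $\tilde f$ is anisotropic. This has probability $(1-x)T_{i,i+1}$.
\item[$(-)$] $\tilde f$ is the orthogonal sum of a hyperbolic plane and an anisotropic form $f'$. This has probability $(1-x)T_{i,i-1}$.
\item[$(0)$] The radical of $\tilde f$ is spanned by $z+u$ for some $u\in\F_q^i$. This has probability $x$.
\end{itemize}
\end{lemma}
\begin{proof}
The radical meets $\F_q^i$ trivially. For each $u$, exactly one of the $q^{i+1}$ extensions has $z+u$ in its radical. This deals with $(0)$. If the radical is zero, any isotropic vector lies in a hyperbolic plane. The complement of that plane has zero radical and dimension at most $1$, so is anisotropic. For $i=0$ only $(+)$ can occur, and for $i=2$ only $(-)$ can, by the Chevalley--Warning theorem. For $i=1$ the two are equally likely, since $q(q-1)/2$ monic quadratics are irreducible and the same number have two distinct roots in $\F_q$.
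\end{proof}

\begin{definition}
Let $f,g$ be anisotropic forms over $\F_q$ of dimensions $i,j$, and let $m\ge0$. We write $\mathcal C(f,g,m)$ for the set of forms $Q$ over $\OO$ on $U\oplus W\oplus F=\OO^i\oplus\OO^j\oplus\OO^m$ such that
\[ Q|_U\equiv f\pmod\varpi,\qquad Q|_W\equiv\varpi g\pmod{\varpi^2},\qquad\phi(W,U\oplus F)\subset\varpi\OO. \]
This is a coset of a lattice, and a Haar random element of it has independent coefficients. Given a real function $h$ on the set of types, let $\gamma_m(f,g)$ be the mean over $\mathcal C(f,g,m)$ of
\[ h(\text{type of }Q)\,t^{\ord\Delta(Q)-j}, \]
regarded as a formal series in $t$.
\end{definition}

For $i=j=0$ the coset is all of $V_m(\OO)$. On functions of $(i,j)$, let $T_1$ and $T_2$ denote $T$ acting on the first and second variable.

\begin{proposition}\label{prop:rec}
The series $\gamma_m(f,g)$ depends on $f,g$ only through $(i,j)$. We have $\gamma_0=h$, except that $\gamma_0(1,1)=h(1,1)\kappa(t)/t$. For $m\ge1$,
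\begin{equation}\label{eq:rec}
(1-x^{m+1}t^2)\gamma_m=(1-x)(T_1+x^mtT_2)\gamma_{m-1}+(x-x^m)\gamma_{m-2},
\end{equation}
where the last term is zero if $m=1$.
\end{proposition}
\begin{proof}
We first describe how to remove a plane. Suppose two basis vectors span a module $E$ on which $Q$ is non-singular, and the others span $E'$. Let $\pr$ be the orthogonal projection onto $E\otimes K$. Then $Q$ is equivalent to $Q|_E\perp Q'$, where
\[ Q'=Q|_{E'}-(Q\circ\pr)|_{E'}\qquad\text{and}\qquad\Delta(Q)=\Delta(Q|_E)\Delta(Q'). \]
The correction $Q\circ\pr$ depends only on the coefficients involving $E$. Suppose that $Q|_{E'}$ is random in a coset, independently of those coefficients, and that the correction lies in the underlying lattice. Then $Q'$ is random in the same coset.

Let $m=0$. On a primitive vector $(u,w)$ the form $Q$ has valuation $0$ if $u\not\equiv0\pmod\varpi$, and valuation $1$ otherwise. So $Q$ is anisotropic of type $(i,j)$. Anisotropic forms over $\F_q$ are non-singular. Removing $U$ if $i=2$, or $W$ if $j=2$, we therefore find that $\ord\Delta(Q)=j$ unless $i=j=1$. In that case $Q(X,1)$ is a unit times an Eisenstein quadratic. The distribution of $\ord\Delta(Q)$ is then independent of $f$ and $g$. Indeed, for odd $q$ the valuation is $1$, and for even $q$ all choices of $f,g$ are related by scaling the variables by units. Averaging over $g$ gives $\kappa(t)$.

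Now let $m\ge1$ and write $F=\OO z\oplus F'$. We apply Lemma~\ref{lem:ff} to the reduction $\tilde f$ of $Q$ on $U\oplus\OO z$. In each case we condition on the residues examined, and change basis in a way that depends only on them.

\emph{Case 1: $(+)$ or $(-)$ holds.} Under $(+)$, the form $Q$ is random in $\mathcal C(\tilde f,g,m-1)$. Under $(-)$, lift the decomposition of $\tilde f$ to $U\oplus\OO z=E\oplus U'$. By Hensel's lemma $E$ is a hyperbolic plane, with unit discriminant. We have $\pr(U'\oplus W)\subset\varpi E$ and $\pr(F')\subset E$, so $Q'$ is random in $\mathcal C(f',g,m-1)$. By induction this case contributes $(1-x)T_1\gamma_{m-1}$.

Under $(0)$ we replace $z$ by a lift of $z+u$. Then $Q(z)$ and the pairings of $z$ with the basis of $U\oplus W$ are uniform in $\varpi\OO$. There are two further cases.

\emph{Case 2: $\phi(z,z')$ is a unit for some basis vector $z'$ of $F'$.} The total probability is $x(1-x^{m-1})$. The module $E=\OO z\oplus\OO z'$ is a hyperbolic plane with unit discriminant. The projection onto it is integral, with $\pr(W)\subset\varpi E$ and $\pr(U)\subset\OO z+\varpi E$. Since $\varpi\mid Q(z)$, the correction vanishes modulo $\varpi$ on $U$. So $Q'$ is random in $\mathcal C(f,g,m-2)$, and this case contributes $(x-x^m)\gamma_{m-2}$.

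\emph{Case 3: $\phi(z,F')\subset\varpi\OO$.} The total probability is $x^m$. Every coefficient involving $W\oplus\OO z$ is now divisible by $\varpi$. The reduction $\tilde g$ of $\varpi^{-1}Q$ on $W\oplus\OO z$ is a uniformly random extension of $g$, and we apply Lemma~\ref{lem:ff} again.

Under $(+)$, the form $Q$ is random in $\mathcal C(f,\tilde g,m-1)$, and $j$ rises by $1$. Under $(-)$, lift the decomposition to $W\oplus\OO z=E\oplus W'$. Then $E$ is hyperbolic over $K$, with $\ord\Delta(Q|_E)=2$. We have $\pr(W')\subset\varpi E$ and $\pr(U\oplus F')\subset E$. Since $\varpi$ divides $Q|_E$, the form $Q'$ is random in $\mathcal C(f,g',m-1)$, and $j$ falls by $1$. In both situations $\ord\Delta-j$ falls by $1$, so together they contribute $x^m(1-x)tT_2\gamma_{m-1}$.

Under $(0)$, after adding an element of $W$ to $z$, we have $Q(z)\in\varpi^2\OO$, $\phi(z,W)\subset\varpi^2\OO$ and $\phi(z,U\oplus F')\subset\varpi\OO$. The coefficients involving $z$ are uniform subject to these conditions. Replacing $z$ by $z/\varpi$ gives a random element of $\mathcal C(f,g,m)$ and lowers $\ord\Delta$ by $2$. This contributes $x^{m+1}t^2\gamma_m(f,g)$.

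Adding the contributions gives \eqref{eq:rec}. It follows that $\gamma_m$ depends only on $(i,j)$, which completes the induction.
\end{proof}

Let $G_{ij}(n)$ be the value $\gamma_n(0,0)$ for the solution of \eqref{eq:rec} in which $\gamma_0$ is the indicator function of $(i,j)$. It is a rational function of $x$ and $t$, the same for all $K$. The proposition shows that
\begin{equation}\label{eq:ZG}
Z_{ij}(n)=G_{ij}(n)\quad\text{for }(i,j)\ne(1,1),\qquad Z_{11}(n)=G_{11}(n)\kappa(t)/t.
\end{equation}

\begin{corollary}\label{cor:sym}
The substitution $(x,t)\mapsto(1/x,1/t)$ takes $G_{ij}(n)$ to $t^nG_{ji}(n)$. In particular the probability of $k$-isotropy is invariant under $q\mapsto1/q$.
\end{corollary}
\begin{proof}
Make the substitution in \eqref{eq:rec} and multiply by $-x^{m+1}t^{2-m}$. We find that $t^{-m}\gamma_m(1/x,1/t)$ satisfies \eqref{eq:rec} with $T_1$ and $T_2$ exchanged. For the last statement put $t=1$ and sum over $i+j\le n-2k$.
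\end{proof}

\appendix
\section{Solving the recurrence}\label{app}

The matrix $T$ has eigenvectors $h_1(i)=1$, $h_0(i)=1-i$ and $h_{-1}(i)=(-1)^i$, where $h_\alpha$ has eigenvalue $\alpha$. Put
\[ z_m(\alpha,\beta)=\sum_{i,j}h_\alpha(i)h_\beta(j)G_{ij}(m). \]
Taking $\gamma_0(i,j)=h_\alpha(i)h_\beta(j)$ in \eqref{eq:rec}, we see that $z_0=1$ and
\begin{equation}\label{eq:z}
(1-x^{m+1}t^2)z_m=(1-x)(\alpha+\beta x^mt)z_{m-1}+(x-x^m)z_{m-2}.
\end{equation}

\begin{lemma}\label{lem:solve}
We have the following values.
\[ \begin{array}{c|cccc}
(\alpha,\beta)&(1,1)&(1,0)&(0,1)&(0,0)\\ \hline
\rule{0pt}{4ex}z_{2k}&\dfrac{1-x^{2k+1}t}{1-xt}A_k&B_k&x^kB_k&x^kA_k\\[2ex]
z_{2k+1}&\dfrac{1-x^{2k+1}}{1-xt}A_k&B_{k+1}&x^{k+1}tB_{k+1}&0
\end{array} \]
\end{lemma}
\begin{proof}
The last column is immediate. For the others, substitute in \eqref{eq:z}, cancel the common factors and write $y=x^m$. For even $m$ the first three columns reduce to the identities
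\begin{align*}
1-xyt&=(1-x)(1+yt)+(x-yt),\\
1-xyt^2&=(1-x)+x(1-yt^2),\\
1-xyt^2&=(1-x)yt^2+(1-yt^2).
\end{align*}
For odd $m$ they reduce to the identities
\begin{align*}
(1-xyt^2)(1-y)&=(1-x)(1-y^2t^2)+(x-y)(1-yt^2),\\
1-y&=(1-x)+(x-y),\\
x(1-y)&=(1-x)y+(x-y).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
By \eqref{eq:z}, replacing $t$ by $-t$ turns $z_n(1,1)$ into $z_n(1,-1)$. Let $z^+$ and $z^-$ be the even and odd parts of $z_n(1,1)$ as a function of $t$. These are therefore the sums of the $G_{ij}(n)$ over even and odd $j$ respectively. Recall also that $G_{ij}(n)=0$ unless $i+j\equiv n\pmod2$.

If $n=2k$, then $G_{11}=z^-$, and for $i,j\in\{0,2\}$
\[ 4G_{ij}=z^++b\,z_n(1,0)+a\,z_n(0,1)+ab\,z_n(0,0). \]
Here
\[ z^+=\frac{1-x^{2k+2}t^2}{1-x^2t^2}A_k,\qquad z^-=\frac{xt(1-x^{2k})}{1-x^2t^2}A_k. \]
If $n=2k+1$, then for $i,j\in\{0,2\}$
\[ 2G_{1j}=z^++b\,z_n(1,0),\qquad 2G_{i1}=z^-+a\,z_n(0,1). \]
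Here $z^+=(1-x^{2k+1})A_k/(1-x^2t^2)$ and $z^-=xtz^+$. Lemma~\ref{lem:solve} and \eqref{eq:ZG} now give the stated formulae.
\end{proof}

\end{document}
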